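# Sliding Cubes Reconfigure in Diameter Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every fixed dimension, any two sufficiently large connected configurations of equally many sliding cubes, lying in a box with longest side $D$, can be transformed into each other in $O(D)$ parallel steps. This is optimal, and it also holds for labeled modules. Such a bound was previously known only in the plane. In three dimensions the best worst-case bound was $O(D^2)$. Our schedules stay within constant distance of the box; for labeled modules this needs a constant fraction of the box to be empty.

## 1. Introduction

### The model

Cells are the unit cubes of $\mathbb Z^d$, $d\ge2$. Two cells are adjacent if they share a facet. A *configuration* is a finite connected set of cells, each holding one module.

Let $e\perp f$ be signed coordinate unit vectors. Consider a module at $a$ such that $a+f$ is occupied and $a+e$ is empty.

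- If $a+e+f$ is occupied, the module may *slide* to $a+e$.
- If $a+e+f$ is empty, it may make a *convex transition* to $a+e+f$.

These four cells form the *square* of the move. A *step* is a set of moves with pairwise disjoint squares such that the stationary modules are connected. Steps are reversible.

Every such step is legal in the parallel models of [1, 2]. Those models also allow *chain moves*, in which a module enters a cell while another leaves it. We do not need them.

### Previous results

Sequential reconfiguration is always possible, and quadratically many moves suffice. This is due to Dumitrescu and Pach [5] for $d=2$, and to Abel et al. [3] and Kostitsyna et al. [8] in higher dimensions. Hurtado et al. [7] obtained $O(n)$ parallel steps in the plane for inputs made of meta-modules. For arbitrary inputs, the best parallel bounds are the following.

- **$d=2$.** Akitaya et al. [1] obtain $O(D)$ steps. Their unlabeled schedules stay near the union of the two bounding boxes. For labeled modules they obtain $O(D)$ steps using extra space, or $O(D^2)$ steps in place. They ask about higher dimensions.
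- **$d=3$.** Akitaya et al. [2] obtain $O(A+h)$ steps for unlabeled modules, where $A$ is the area of the projection onto the base of the box and $h$ is the height. This can be $\Theta(D^2)$.
- **$d\ge4$.** I know of no improvement over the sequential bounds.

### The new result

**Theorem 1.** *Fix $d\ge2$ and $\varepsilon>0$. There are constants $c,n_0$ with the following property. Let $C,C'$ be configurations of $n\ge n_0$ modules in an axis-parallel box $\Pi$ with longest side $D$.*

*(a) If the modules are unlabeled, then $C$ can be transformed into $C'$ in at most $cD$ steps, with all modules staying within distance $c$ of $\Pi$.*

*(b) The same holds for labeled modules if $n\le(1-\varepsilon)|\Pi|$.*

*The schedules can be computed in time polynomial in $D$.*

Doubling the box shows that **every** labeled instance with $n\ge n_0$ is solvable in $O(D)$ steps. For three-dimensional shapes that fill a constant fraction of a cube, the bound drops from $O(n^{2/3})$ to $O(n^{1/3})$.

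The theorem is tight in three respects.

1. *Time.* A step changes each coordinate of a module by at most one. So $\Omega(D)$ steps are needed whenever the two shapes have $\ell_\infty$-diameters $D-1$ and at most $D/2$. They are also needed for some relabeling of every shape with bounding box $\Pi$.
2. *Empty space in (b).* Only $O(D^{d-1})$ cells near a solid cube are empty, so without chain moves only that many modules move per step. Reflecting the labels in place then takes $\Omega(D^2)$ steps.
3. *The common box.* In three dimensions, $\Pi$ cannot be replaced by the union of the two bounding boxes. Take a solid $m^2\times m\times m$ bar and a solid $1\times m^2\times m^2$ plate with a common corner. Near their union, almost all $m^4$ modules must cross a ring of $O(m)$ cells. This takes $\Omega(D^{3/2})$ steps.

The algorithm is centralized, and its constants are large.

### The idea

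A configuration may be an induced path of $\Theta(D^d)$ cells in which only the two ends can move. The algorithms of [1, 2] first gather enough modules to build a sweep line or sweep plane. At a constant gathering rate, a plane is too expensive.

We gather only $\Theta(D)$ modules at a constant rate and then let the supply multiply. Removing $t$ pieces of size about $r$ from a region of diameter $O(r)$ frees about $tr$ modules. Holding the remaining fragments together needs only a Steiner tree of length $O(rt^{1-1/d})$. We show how to build the tree and collect the pieces in $O(r)$ steps. Doubling $r$ repeatedly gives total time $O(D)$.

Sections 3 and 4 allow constant-size packets of modules to pass through arbitrary obstacles. Sections 5 and 6 carry out the multiplication. Meta-modules and scaffolds go back to [9, 10]. Gathering a subtree first, and using mesh routing for labels, follow [1].

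## 2. Standard tools

We write $C+x$ and $C-x$ for adding and deleting a cell.

**(T1) Routing** [4]. Any permutation of the vertices of a $z_1\times\dots\times z_m$ grid can be realized by at most $2\sum z_i$ rounds of swaps along matchings.

**(T2) Sliding puzzles** [11]. On a 2-connected bipartite graph other than a cycle, the puzzle with one hole realizes every even permutation, with the hole returning to its place.

**(T3) Hall's theorem.** Suppose elements are divided into classes of size at most $g\ell$. From any disjoint sets of size at least $\ell$, we can choose one element each so that at most $g$ are chosen from any class.

**(T4) Trees.** A *limb* of a rooted tree is a vertex with all its descendants. A rooted spanning tree on at least $\ell$ cells has a limb of size in $[\ell,2d\ell]$. Removing limbs repeatedly gives a partition into connected pieces of sizes in $[\ell,(2d+1)\ell]$. A *tour* of a connected set $A$ is a closed depth-first walk. It has $2|A|-1$ entries and visits each cell at most $2d+1$ times.

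**(T5) Steiner trees** (cf. [6]). Any $t$ cells of a box with sides at most $r$ lie in a connected subset of the box of size $O(rt^{1-1/d})$. To see this, join each cell to a grid of spacing $\lceil r/t^{1/d}\rceil$.

## 3. Local reconfiguration

### 3.1 Making a solid ball

A version of the next lemma for $d=3$ appears in [2]. We give an elementary proof for all $d$.

**Lemma 2 (teleport).** *Let $S,T$ be disjoint nonempty connected sets that are adjacent to each other. Let $a,x\notin S\cup T$ be adjacent to $T$. Then $S\cup T+a$ can be transformed into $S\cup T+x$ by $2^{O(|T|)}$ single moves.*

*Proof.* We use induction on $|T|$, for all *grounds* $S$ at once. Each case below uses the induction hypothesis $O(1)$ times, which gives the bound. Here "empty" means outside $S\cup T$. Write $a\sim x$ if $S\cup T+a$ can be transformed into $S\cup T+x$. Fix $r\in T$ adjacent to $S$. We use the following observation.

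$(*)$ Suppose $S\cup T-r$ is connected, $e\perp f$, the cell $r+e$ is empty, and $r+f$ is not. Put $y=r+e+f$ if that cell is empty, and $y=r+e$ otherwise. Then $y\sim r+e$ by at most one slide, and the module at $r$ has a move to $y$.

*Base case: $T=\{r\}$.* Let $a=r+e$ and $x=r+e'$.

If $e\perp e'$ and $r+e+e'$ is empty, use a convex transition. If $e\perp e'$ and $r+e+e'\in S$, slide $r$ to $x$ and then $a$ to $r$.

If $e'=-e$, choose $f\perp e$. If $r+f$ is empty, then $a\sim r+f\sim x$. Otherwise $(*)$ gives $y_a\sim a$ and $y_x\sim x$, both adjacent to $S$. From $S+r+y_a$, move $r$ to $y_x$ and then $y_a$ to $r$. The two squares share only $r$ and $r+f$, so both moves are legal.

*Induction step.* Call the components of $T-r$ *branches*. The empty neighbors of any one branch are all equivalent, by induction with everything else as the ground.

*Case A: every branch is adjacent to $S$.* Then $S\cup T-r$ is connected, so the empty neighbors of $r$ are equivalent by the base case. Let $a$ be an empty neighbor of a branch $T'$.

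Suppose $x\ne a$ is an empty neighbor of another branch $T''$. Starting from $S\cup T+a$, teleport $r$ to $x$ along $T''$, and then $a$ to $r$ along $T'$. Both times the remaining modules form a connected ground. Hence $a\sim x$.

Suppose $r$ has an empty neighbor. It also has an occupied one, so $(*)$ applies to some $e,f$ and gives a cell $y$. If $y$ or $r+e$ is adjacent to $T'$, then $a\sim y$ already. Otherwise move $r$ to $y$, where it joins the ground, and teleport $a$ to $r$ along $T'$. Either way $a\sim r+e$.

*Case B: some branch $T'$ is not adjacent to $S$.* Let $r+u\in T'$.

First suppose $r+h\in S$ for some $h\perp u$. The cell $z=r+u+h$ is adjacent to both $S$ and $T'$, so it is empty. Let $x$ be an empty neighbor of $T$ that is not adjacent to $T'$. Choose a leaf $t$ of a spanning tree of $T'$, with $t\ne r+u$ unless $|T'|=1$.

Starting from $S\cup T+z$, teleport $t$ to $x$ along $T-t$, with ground $S+z$. Then teleport $z$ to $t$ along $T'-t$, or slide it there if $|T'|=1$. So every empty neighbor of $T$ is equivalent to $z$.

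Otherwise $r-u\in S$, and for each $e\perp u$ neither $r+e$ nor $g=r+u+e$ lies in $S$. If $r+e$ is empty, then either $g\in T'$, or $g$ is empty and $g\sim r+e$ by a slide. If $r+e$ lies in another branch, then $g$ is an empty neighbor of both branches. So every empty neighbor of $T$ is equivalent to one of $T'$. ∎

**Lemma 3 (seed).** *Let $\rho\ge2$ and $C=S\sqcup F$, with $S$ and $F$ connected and $|F|\ge3(2\rho+2)^d$. Let $r\in F$ be adjacent to $S$. A number of moves bounded in terms of $|F|$ gives a configuration containing $S$ and the $\ell_1$-ball of radius $\rho-1$ about $r$. All newly occupied cells are within $\ell_1$-distance $\rho+2$ of $r$.*

*Proof.* Choose a path $r,p,q,q'$ in $F$. The *level* of a cell is its $\ell_1$-distance from $\{p,q\}$. Let $U_R$ be the set of cells of level at most $R$.

We fill $U_\rho$ one cell at a time. We maintain a growing connected *protected* set $P\subseteq C\cap U_\rho$ containing the path. To fill a cell $x$ we give up a cell $a\in F\setminus P$ that is farthest from $p$ in the graph $F$. Then

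$$\text{every other cell of }F\setminus P\text{ is joined to }p\text{ in }F-a.\tag{1}$$

Afterwards, $F$ becomes the component of $p$ in $F-a+x$, and the other components join $S$, which stays connected. By (1), each filling reduces $|F\setminus U_\rho|$ by at most one, so the supply lasts.

*Stage 1: fill all neighbors of $r,p,q,q'$.* Let $P$ consist of these four cells and their occupied neighbors. By (1), $C-a$ is connected. Hence every component of $F-a$ is adjacent to $S$. Teleport $a$ to $x$ along the component containing $p$.

*Stage 2: given $U_R\subseteq C$ with $R\ge1$, fill $U_{R+1}$.* Let $P=C\cap U_{R+1}$. Choose an empty $x\in U_{R+1}$, preferring cells of the form $p+(R+1)e$ or $q+(R+1)e$ with $e\perp p-q$.

After exchanging the names $p,q$ if necessary, choose coordinates with $p=0$, $q=-e_1$ and $x\ge0$. Take a shortest path from $x$ to $p$ that first reduces the first coordinate to zero. Let $\Gamma$ be this path without $x$. It has one cell on each level $0,\dots,R$.

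There is a unit vector $f\perp e_1$ with $f,\ e_1+f\in P\setminus\Gamma$. Indeed, let $p'\in\{r,q'\}$ be the other path neighbor of $p$. All neighbors of $p'$ are occupied. Take $f=-e_2$ if $R\ge2$ or $p'=e_1$, and $f=p'$ otherwise.

We claim that $P\setminus\Gamma$ is connected. The set $H=\{v\in U_R:v_1<0\}$ is connected and avoids $\Gamma$. We join every other cell of $P\setminus\Gamma$ to it.

- From a cell of $U_R\setminus\Gamma$, walk in direction $-e_1$. If $\Gamma$ blocks the way to $H$, it does so in the hyperplane $v_1=0$. In that case follow the rest of $\Gamma$, translated by $e_1$, to the cell $e_1$. Continue through $e_1+f$ and $f$ to $f-e_1\in H$.
- A cell $v$ of level $R+1$ with two neighbors of level $R$ has one outside $\Gamma$. The only remaining case is $v=(R+1)e$ with $Re\in\Gamma$. Here $e\ne e_1$, since otherwise $v=x$. Also $x\neq v$ is adjacent to $Re$, so $x$ is not of the preferred form. Hence all preferred cells are occupied. In particular $v-e_1$ is occupied, and it is adjacent to $H$.

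All occupied neighbors of $\Gamma$ lie in $P$, so $C\setminus\Gamma$ is connected. It is adjacent to the level-1 cell of $\Gamma$, through $H$ or through $e_1+f$. So we can teleport $p$ to $x$ along $\Gamma-p$.

The set $P+x-p$ is connected and contains $r$ and all neighbors of $p$. By (1), $C+x-p-a$ is therefore connected. Teleport $a$ to $p$ along the component of $F+x-p-a$ that contains the interior of an $a$–$p$ path in $F$. ∎

### 3.2 Rewriting a window

Fix a corner point $o$ of the grid. Now let the *level* of a cell be its $\ell_1$-distance from the set of $2^d$ cells around $o$. Let $W_R(o)$ be the set of cells of level at most $R$. There are $\lambda(R)=2^d\binom{R+d-1}{d-1}$ cells of level $R$, and $|W_R|=\lambda(R)(R+d)/d$.

Fix $L>12d$. A configuration $C$ is *rich at $o$* if
$$W_{12d}(o)\subseteq C\quad\text{and}\quad |C\cap W_R(o)|\ge12\lambda(R)\ \text{ for }12d<R\le L.$$

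**Lemma 4 (window).** *Let the windows $W_L(o_i)$ be pairwise disjoint. Suppose configurations $C,C'$ agree outside them, have equally many modules in each, and are both rich at every $o_i$. Then $C$ can be transformed into $C'$ in a number of steps depending only on $d$ and $L$.*

*Proof.* Call a move *safe* if its square and all neighbors of the mover lie in a window, and the occupied neighbors remain connected within that window without the mover. One safe move in each window forms a legal step.

Order the cells of each window by level, breaking ties in a fixed way. We use safe moves to make the empty cells an initial segment of this order. The result is the same for $C$ and $C'$, so reversibility finishes the proof.

Suppose the empty cells of $W_R$ form an initial segment, as they do for $R=12d$. Let $x$ be an empty cell of level $R+1$. Let $w$ be the first occupied cell, and let $h$ be its level. The set $W_{R+1}$ still holds at least $12\lambda(R+1)$ modules, so $h\le R-10$. We move the hole from $x$ to $w$ in three parts. Repeating this for all such $x$ establishes the claim for $R+1$.

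We use the following criterion. A move of $z$ is safe if, for some $e$, the cell $z+e$ is empty while $z-e$ and all $z-e+f$ with $f\perp e$ are occupied.

(a) Put the origin at $o$. Orient the axes so that the center of $x$ has positive coordinates, the first being largest. Let $y=x-e_1$. If $x-e_2$ is occupied, slide $y$ to $x$. Otherwise move $y-e_2$ to $x$ by a convex transition.

The hole is now on level $R$. Move it in direction $-e_1$ to level $R-5$ by slides, supported on the side facing the hyperplane $x_2=0$. All these moves satisfy the criterion with $e=e_1$.

(b) Reorient the axes so that the center of $w$ has positive coordinates. The cells of levels $R-5$ and $R-4$ form a connected set. Move the hole within this set to the cell $w+je_1$ of level $R-5$. All other cells of levels $R-7,\dots,R-2$ are occupied, so these slides exist and satisfy the criterion.

(c) Move the hole in direction $-e_1$ to $w$, by slides supported on the $+e_2$ side. Let $z$ be a mover. An occupied neighbor $v=z+f$ with $f\perp e_1$ is joined to $z+2e_1$ through $v+e_1$ and $v+2e_1$. If $v=z-e_1$ is occupied, it is joined to $z+e_2$ through $v+e_2$. All these connecting cells have level in $(h,R]$ and are occupied. So the moves are safe. ∎

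## 4. Blocks

Let $s=s(d)$ be a sufficiently large power of two. We have the following test for richness.

**(R)** *Let $Q_0\subset\dots\subset Q_j$ be cubes of sides $s,2s,\dots,2^js$. Suppose $Q_0$ is full, each $Q_i$ is at least half full, and $|Q_j|\ge24\lambda(L)$. Then the configuration is rich at the center of $Q_0$.*

Indeed, for $R<s/2$ the set $W_R$ is full. For larger $R$ it contains either $Q_j$ or a half-full cube of side at least $R/4d$. The latter suffices because $\lambda(R)=O(R^{d-1})$ and $s$ is large.

Partition the grid into cubic *blocks* of side $k$, and put $L=2dk$. Here $k$ is a power of two that is large in terms of $d$ and $\varepsilon$. From now on $O(\cdot)$ may depend on $k$, while $O_d(\cdot)$ depends only on $d$. The *load* of a block is its number of modules. For a set of blocks, $|\cdot|$ counts blocks.

The *shell* of a block consists of its three outermost layers. The shape $Y(m)$ has $m$ cells: the shell, followed by interior cells in a fixed order of increasing coordinate sum.

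Let $\sigma\ge s$ be the least power of two with $\sigma^d\ge24\lambda(L)$. Let $\tau\ge10dk$ be the least integer such that $Y(\tau)$ is defined and contains the cube of side $\sigma$ in the lowest corner. Then
$$\tau=O_d(k^{d-1}).$$
A block is *active* if its content is $Y(m)$ for some $m\ge\tau$. Put $\eta=s^{-d}/2$ and $\theta=(1-\eta)k^d$.

**Lemma 5.** *Each of the following takes $O(1)$ steps.*

*(i) Passing between two configurations of equal size that differ only in a block $B$ and one adjacent block, provided $B$ contains $Y(\tau)$ in both.*

*(ii) Activating a block, that is, replacing its $m$ modules by $Y(m)$, provided that either $m\ge\theta$, or $m\ge3\tau$ and the block contains a full cube of side $\sigma$.*

*Proof.* Part (i) follows from (R) and Lemma 4.

For (ii), the block contains cubes as in (R) with $Q_j$ of side $\sigma$. When $m\ge\theta$, find them by repeatedly passing to a densest subcube of half the side. The cube of side $s$ then has fewer than one empty cell.

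Apply Lemma 4 at the center of $Q_0$ to reach a connected $m$-cell subset of the block containing $Q_j\cup Y(\tau)$. The whole configuration is connected, because the shell is full. Now apply (i). ∎

Color the blocks by their coordinates modulo a suitable constant, so that operations of one color have disjoint windows. Then any family of these operations, with $O(1)$ per block, takes $O(1)$ steps in total. We only need the configuration to be connected between operations.

**Lemma 6 (balancing).** *In a box of active blocks with sides $O(D)$, the loads can be changed to any values in $[\tau,k^d]$ with the same sum in $O(D)$ steps. Disjoint boxes can be treated simultaneously.*

*Proof.* Give each block a path of $k^d-\tau$ abstract slots, one filled for each module beyond the first $\tau$. Apply (T1) to the product of the box and this path. Each swap transfers at most one module between adjacent active blocks, which Lemma 5(i) allows. ∎

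**Lemma 7 (labels).** *Suppose a configuration consists of a box of at least two active blocks, with sides $O(D)$ and loads in $[\tau+2,(1-\varepsilon/2)k^d]$. Then its modules can be permuted arbitrarily in $O(D)$ steps.*

*Proof.* Call a set *fat* if it is a union of cubes of side 3, any two of which are linked by a chain of these cubes with consecutive overlaps of at least three cells. A fat set stays connected when two adjacent cells are deleted, because each cube does.

The shell is fat. Every interior cell of $Y(m)$ is the top corner of a cube of side 3 in $Y(m)$, and shifting this cube in direction $-e_1$ links it to the shell. So every connected union of active blocks is fat.

For two adjacent blocks, view $Y(m)\cup Y(m')$ as the fat set $Y(m+1)\cup Y(m')$ with one hole. Moving the hole along an edge of one of its cubes is a slide that preserves connectivity locally. These edges form a 2-connected bipartite graph that is not a cycle. By (T2), every even permutation of the modules of the two blocks takes $O(1)$ steps, and distant pairs can work in parallel.

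We can also realize some transposition. Use Lemma 5(i) to turn one block into $Y(m-2)$ plus two adjacent modules resting on the inside of the shell, near the empty far corner. One module steps over the other by two convex transitions, and both slide back. Then reverse the preparation. So we may assume that the required permutation is even.

Form a directed multigraph on the blocks, with one edge for each module, from its block to its target block. Add loops to make it $k^d$-regular, and decompose it into $k^d$ permutations of the blocks. Route these in turn by (T1), using an arbitrary module of the block for each added loop. Make each swap even by also transposing two other modules within one of the two blocks.

Every module is now in its target block, and an even number of blocks need an odd internal permutation. Take a Hamiltonian path of the box. For each edge preceded by an odd number of such blocks, apply a transposition in each of its two blocks. Finish with even permutations inside the blocks. ∎

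Next we create room in every block. Put $\varphi_i=(1-(\eta/2)^{i+1})k^d$ and $\varphi=\varphi_d$.

**Lemma 8 (dilution).** *A configuration in a box of blocks with sides $O(D)$ can be transformed in $O(D)$ steps into one in the same box in which either all loads are at most $\varphi$, or all loads are at least $\varphi$.*

*Proof.* First consider a line of blocks and an integer threshold $\psi\in[\theta,k^d)$. We show how to *level* the line, so that all its loads are at most $\psi$ or all are at least $\psi$.

Number the units of load in excess of $\psi$ from right to left. There are $O(D)$ of them. In this order, each unit claims the nearest unclaimed unit of deficit to its right, if there is one. If unit $j$ has a claim, it starts in round $2j$ and advances one block per round until it arrives.

Moving units stay at least two blocks apart, and every block that a unit passes through otherwise has load $\psi$. So each sender can be activated and each receiver has room. The transferred module goes to an empty cell of the receiver nearest to the sender, which keeps the configuration connected. After a second pass to the left, no excess or no deficit remains. Parallel lines can be leveled simultaneously.

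An *$i$-slab* is a maximal set of blocks of the box that agree in their last $d-i$ coordinates. It is *light* if all its loads are at most $\varphi_i$, and *heavy* if all are at least $\varphi_i$. Every 0-slab is light or heavy. Suppose this holds for all $i$-slabs. Treat all $(i+1)$-slabs in parallel as follows.

- If at least an $\eta/2$ fraction of its $i$-slabs are light, then every line in direction $i+1$ has average load at most $\varphi_{i+1}$. Leveling at $\varphi_{i+1}$ makes the slab light.
- Otherwise every such line has average load at least $(1-\eta/2)\varphi_i\ge\theta$. Level at $\theta$, activate all blocks, and use Lemma 6 to make the loads differ by at most one. The slab is then light or heavy.

The case $i=d$ is the lemma. ∎

## 5. Tokens and ropes

A *state* consists of a set $S$ of cells and a collection of *tokens*. Each token lies in a block and has an integer weight in $[2\tau,24\tau]$. We require:

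- $|S\cap B|\le\varphi+c_1\tau$ for every block $B$;
- each block holds at most $c_2$ tokens;
- the union of $S$ and all blocks that hold tokens is connected.

The constants $c_1,c_2$ will depend only on $d$. Since $\tau=O_d(k^{d-1})$, we can choose $k$ so that $\varphi+c_1\tau+48c_2\tau\le k^d$.

A state represents the following configuration. A block $B$ without tokens contains $S\cap B$. A block with tokens of total weight $w$ contains $Y(|S\cap B|+w)$. This set is connected by the third requirement.

Inside a block we may split or merge tokens, or delete a cell from $S$ and add one to a token's weight. None of these changes the configuration. In a *round*, every token stays or moves to an adjacent block, and the result must again be a state.

**Lemma 9.** *A round takes $O(1)$ steps.*

*Proof.* Split each moving token into two halves of weight at least $\tau$. Transfer all first halves by Lemma 5(i); their source blocks stay active. Then transfer all second halves; their destination blocks stay active.

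During the first phase, the blocks holding weight are the old ones and some of their neighbors. During the second, they are the new ones and some of their neighbors. So the configuration remains connected. No block holds weight above $48c_2\tau$. ∎

Put $c_0=2d+7$. A *bead* is a token of weight in $[6\tau,12\tau]$. A *rope* is a sequence of blocks in which consecutive entries are equal or adjacent and each block occurs at most $c_0$ times. The largest number of occurrences is its *congestion*.

A rope $X$ *holds* $S$ if every component of $S$ meets or is adjacent to a block of $X$. In that case $(S,X)$ denotes a state with one bead for each entry of $X$. A *row* is a line of blocks parallel to the first axis.

**Lemma 10 (reshaping).** *Let $X,X'$ be ropes of equal length that share a block and both hold $S$. Suppose they lie in a box of blocks whose first side is $r$ and whose other sides are at most $r$. Then $(S,X)$ can be turned into $(S,X')$ in $O(r)$ rounds inside this box.*

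*Proof.* Assume $r\ge2$ and put $\ell=(10d+c_0)r$. We cut the ropes into corresponding segments $X_i,X'_i$ of equal length $m_i<2\ell$. We then find walks $P_i$, called *lanes*, from $X_i$ to $X_i'$. Lane $P_i$ will have at most $m_i$ entries, and the lanes together will use each block $O_d(1)$ times.

*The lanes.* If the ropes are shorter than $\ell$, use one segment, with the shared block as its lane. Otherwise take all $m_i\in[\ell,2\ell)$. A row contains at most $c_0r\le\ell$ entries of a rope. By (T3), there are distinct rows $u_i$ meeting $X_i$, and distinct rows $v_i$ meeting $X'_i$. By (T1), at most $2dr$ rounds of swaps of adjacent rows take every $u_i$ to $v_i$.

Lane $P_i$ first follows $u_i$ to the first layer of the box. For each round of swaps, it makes the corresponding sideways step, if any, and then advances one layer. It reverses direction at the ends of the box. Finally it follows $v_i$ to $X'_i$.

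Each round of swaps uses a block at most twice, and each layer serves $O(d)$ rounds. So the lanes have the required properties.

*Pouring.* We describe how to move one token from each entry of $X_i$ to an entry of $X'_i$. Order the entries of $X_i$ by decreasing distance, along the segment, from the start of the lane. Order those of $X'_i$ by increasing distance from its end. Token $t$ travels at unit speed from the $t$-th entry of $X_i$, through the lane, to the $t$-th entry of $X'_i$. It is timed to be at the start of the lane at time $m_i+t$.

The tokens enter the lane in an unbroken stream. On $X_i$ they pass only over tokens that have not yet left. On $X'_i$ they pass only over tokens that have already arrived. So they always form a connected set. This set meets $X_i$ until the first token reaches the end of the lane, and meets $X_i'$ from then on. At that moment it covers the whole lane.

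*The schedule.* Split every bead into a red, a green and a blue token. Perform four phases, each for all $i$ simultaneously.

1. Pour the red tokens, pausing when they cover the lane.
2. Pour the green tokens.
3. Pour the blue tokens.
4. Finish pouring the red tokens.

The blue tokens cover $X$ in phases 1 and 2, and the green tokens cover $X'$ in phases 3 and 4. All other tokens are connected to the covered rope, which holds $S$. There are always $O_d(1)$ tokens per block. The three parts of each bead arrive at the same entry and merge again. ∎

Put $\Lambda=(2d+1)k^d$.

**Lemma 11 (harvesting).** *Let $(S,X)$ be a state in which $X$ has congestion at most $c_0-2$. Let $A_1,A_2,\dots$ be disjoint connected subsets of $S$ with sizes in $[\Lambda,r]$, and suppose $X$ holds $S'=S\setminus\bigcup A_i$. Suppose each $A_i$ has*

- *a **root**: a block of $X$ that meets $A_i$; and*
- *a **rod**: a simple path of at least $|A_i|/(12\tau)+1$ blocks starting at the root.*

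*If the rods are pairwise disjoint, then in $O(r)$ rounds we can reach a state $(S',X^+)$, where $X^+$ visits the blocks of $X$ and some blocks of the rods.*

*Proof.* Many sets $A_i$ may pass through one block, so we first give them private places for tokens to rest.

Take a tour of each $A_i$ starting in its root. Cut the tour into *stretches* of between $\Lambda$ and $2\Lambda$ entries. A block contains at most $\Lambda$ entries of all tours together. By (T3), we can choose for each stretch a block that it meets, its *depot*, so that all depots are distinct. Number the stretches of a tour $1,2,\dots$, and regard its root as depot 0.

Time is divided into phases. In a phase, a token makes a trip of length $O(1)$ along its tour or rod, starting and ending at a depot or rod block. All sets $A_i$ are processed simultaneously as follows.

Split a *collector* of weight $2\tau$ from a bead at the root, and send it out from depot to depot. It processes the stretches from last to first. For stretch $j$ it rests at depot $j-1$. It fetches the cells first visited in stretch $j$, one per phase, in reverse order of first visit. To fetch a cell, it walks along the tour to that first visit, absorbs the cell, and returns. After finishing a stretch $j>1$, it spends one phase moving back one depot.

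Write $|A_i|$ as a sum of integers in $[6\tau,12\tau]$. Whenever the collector has absorbed the next of these amounts, it releases a bead of that weight. Each bead moves back one depot per phase, and then along the rod by one block per phase. The $t$-th bead stops at position $\lfloor t/2\rfloor$ of the rod, where the root is position 0. At the end, the collector rejoins the bead it came from. This takes $O(r)$ phases.

The remaining part of $A_i$ is always connected and, unless empty, meets the root. Tokens on the tour stay in blocks that meet or are adjacent to that part, or in the root. A bead on the rod passes only over beads that have already stopped. Since $X$ holds $S'$, connectivity is maintained.

Only $O_d(1)$ tokens rest in any block. Each trip shares blocks with $O(1)$ other trips of its phase. Split the phase into $O(1)$ classes of block-disjoint trips, and run the classes in turn. Then a phase takes $O(1)$ rounds, and every block holds $O_d(1)$ tokens throughout.

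Finally, the beads on each rod form an out-and-back detour from its root. Inserting these detours into $X$ raises the congestion by at most two. ∎

## 6. Proof of Theorem 1

It suffices to transform each of $C,C'$ into a configuration consisting of a box $\mathcal Z$ of active blocks, where $\mathcal Z$ depends only on $\Pi$ and $n$. Lemma 6 then gives both the same, nearly equal, loads. Reversing the schedule for $C'$ proves (a).

For (b), insert Lemma 7 in the middle. Its load condition will hold, because the average load will be at least $12\tau$, and either at most $24\tau$ or $\mathcal Z$ will cover $\Pi$.

Let $\mathcal B_0$ be the smallest box of blocks containing $\Pi$, and apply Lemma 8. If $n\ge\varphi|\mathcal B_0|$, all loads are now at least $\varphi$. Activate every block and take $\mathcal Z=\mathcal B_0$. So assume $n<\varphi|\mathcal B_0|$. Then all loads are at most $\varphi$.

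We choose three more constants in this order: a large $K$, a margin, and $n_0$. Bounds on running time may depend on all of them. Let $\mathcal B$ be $\mathcal B_0$ enlarged by the margin on every side. Order the axes so that its sides are $z_1\ge\dots\ge z_d$ blocks. Since $D\ge n_0^{1/d}$, we may assume $D\le kz_1\le2D$.

We will grow a rope in $\mathcal B$. Let $M$ denote its current length. Call the instance *dense* if $n\ge12\tau|\mathcal B|$. In a dense instance we skip to Step 4 as soon as $M\ge|\mathcal B|$. So in every instance $M\le2|\mathcal B|$ whenever we continue.

We will use the following construction.

**(P)** *Let $N$ be a connected set of at most $M/2$ blocks, inside a box of at least $M/2$ blocks. Then some rope of length $M$ and congestion at most $c_0-2$ in that box visits all of $N$.*

To obtain it, take a tour of $N$ and continue back and forth along a Hamiltonian path of the box.

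### Step 1: a rope of weight $KD$

Let $\sigma'\ge\sigma$ be the least integer with $(\sigma'-2)^d\ge6\tau$. Put $\rho=2d\sigma'+1$ and $K_1=4d(\sigma')^dK$.

Root a spanning tree of the current configuration $C$. If $n<4dK_1D$, let $A=C$. Otherwise let $A$ be a limb of size in $[K_1D,2dK_1D]$. Inside $A$, choose a limb $F$ of constant size that is large enough for Lemma 3. Apply that lemma at the top vertex of $F$, obtaining a configuration $C_1$.

The lemma occupies only $O_d(\tau)$ new cells; this determines $c_1$. The solid ball in $C_1$ contains a cube $V$ of side $\sigma'$ lying in one block. Let $I$ be the lexicographically first $6\tau$ interior cells of $V$. Then $V\setminus I$ and $S=C_1\setminus I$ are connected. Activating the block of $V$ gives the state consisting of $S$ and one bead.

If $A=C$, put $A'=S$ and use the bead's block as its root.

Otherwise let $G=C\setminus A$. Put $G'=G$ if $G$ avoids $V$, and $G'=(G\cup V)\setminus I$ if not. Then $G'$ is a connected subset of $S$. The connected set $A\setminus F$ falls into at most $2d|V|$ components when $V$ is removed. One of them has at least $KD$ cells. Let $A'$ be the component of $S\setminus G'$ containing it. Then $S\setminus A'$ is connected and has at least $D$ cells.

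Walk the bead through the solid ball, along $A\setminus F$, and along $A'$, to a cell of $A'$ adjacent to $S\setminus A'$. Every block on the way meets $S$, and the walk takes $O(D)$ rounds. Use the last block as the root of $A'$.

In both cases $|A'|\le4dK_1D$. Choose the margin so that $|\mathcal B|\ge8dK_1D$. Then the longer part of a Hamiltonian path of $\mathcal B$, cut at the root, serves as a rod. Harvest $A'$ by Lemma 11.

Let $S_0=S\setminus A'$. If $S_0$ is empty, go to Step 4. Otherwise $S_0$ is connected, $|S_0|\ge D$, and the rope has weight at least $KD$.

### Step 2: scales and a center

Let $v(r)=\prod_i\min(r,kz_i)$. Up to factors depending on $d$, this counts the cells of $\mathcal B$ within distance $r$ of any one of its cells. Let $r_0\ge\Lambda$ be the least integer with $v(r_0)\ge D$. Then $r_0\le D$ and $v(r_0)\le2^dD$. Put $r_j=2^jr_0$, and let $J$ be least with $r_J\ge kz_1$.

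Put $\beta=2d+1$, $a=2\beta+2$ and $b=a+\beta$. Let $Q_o(r)$ be the $\ell_\infty$-ball of radius $r$ about a cell $o$, and let $\mu_o(r)=|S_0\cap Q_o(r)|$. We claim that some $o\in S_0$ satisfies

$$\mu_o(br_j)\le O_d\big((D/r_j)^{1/d}\big)\,\mu_o(r_{j-1})\qquad(1\le j\le J).\tag{2}$$

Fix $j$ and tile space by cubes of side $r_{j-1}$. If $o$ lies in a tile $T$, then $\mu_o(r_{j-1})\ge|S_0\cap T|$. So the sum of $\mu_o(br_j)/\mu_o(r_{j-1})$ over $o\in S_0\cap T$ is at most the number of cells of $S_0$ within distance $br_j$ of $T$.

Summing over tiles shows that this ratio has average $O_d(1)$ over $S_0$. Multiply by $(r_j/D)^{1/d}$ and sum over $j$. The average is still $O_d(1)$, and any $o$ that is at most average satisfies (2).

Fix such an $o$ and drop the subscript. For large $K$, a path from the rope to the block of $o$ has at most $dz_1\le M/2$ blocks. Use (P) and Lemma 10 to make the rope visit the block of $o$.

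### Step 3: harvesting at all scales

We perform stages $j=0,\dots,J$. The following hold before stage $j$.

1. Every component of $S$ has at least $r_j$ cells.
2. $S_0\setminus S\subseteq Q(ar_j/2)$. If $j\ge1$, then $S$ avoids $Q(r_{j-1})$.
3. The rope holds $S$ and visits the block of $o$. If $j\ge1$, it lies within distance $O(r_j)$ of $o$.

*Pieces.* By (T4), partition $S$ into connected pieces of sizes in $[r_j,\beta r_j]$. Select all pieces that meet $Q(r_j)$. Also select each piece that forms a whole component once those are removed. We will harvest exactly the selected pieces.

Since $S_0$ is connected, a piece of the second kind is adjacent to one of the first kind or to $S_0\setminus S$. Hence all selected pieces lie in $Q(ar_j)$. Each component left after their removal has at least two pieces. This gives invariants 1 and 2 for the next stage.

Call a piece *near* if it lies in $Q(br_j)$. Suppose any subfamily of the selected pieces has been removed. Every remaining component contains $o$ or is adjacent to a removed cell of $S_0$, and all removed cells lie in $Q(ar_j)$. Therefore

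$$\text{every remaining component contains a near piece.}\tag{3}$$

A row contains at most $gr_j$ cells of $Q(br_j)$, where $g=3bk^{d-1}$. By (T3), choose for each near piece a root block that meets it, so that each row is chosen at most $g$ times.

*The rope is long enough to visit all roots.* In this paragraph, the implied constants do not depend on $K$. Let $E$ be the weight of the rope at the start of the stage, and let $t$ be the number of near pieces. We have $E\ge KD$ and $t\le\mu(br_j)/r_j$. For $j\ge1$, invariant 2 gives $E\ge\mu(r_{j-1})$, and we apply (2). For $j=0$ we have $\mu(br_0)=O(v(r_0))=O(D)$. In both cases
$$t+1=O\big((D/r_j)^{1/d}\,E/r_j\big).$$
By (T5), the roots and the block of $o$ lie in a connected set $N\subseteq\mathcal B$ of blocks meeting $Q(br_j)$, with
$$|N|=O\big(r_j(t+1)^{1-1/d}\big)=O\big((r_j/D)^{1/d^2}D^{1/d}E^{1-1/d}\big)=O\big(K^{-1/d}E\big).$$
Since $M\ge E/(12\tau)$, a sufficiently large constant $K$ ensures $|N|\le M/2$ in every stage.

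*The rope fits near $o$.* Throughout the stage, its weight is $O(D)+\mu(ar_j)=O(v(r_j))$. For $\alpha\ge1$ we have $v(\alpha r)\ge\alpha v(r)$ as long as $\alpha r\le kz_1$. Also $M\le2|\mathcal B|$. So some sub-box of $\mathcal B$ with sides $O(r_j)$ contains $N$ and has at least $M/2$ blocks.

*Harvesting.* Split the selected pieces into at most $g$ batches, so that the roots within a batch lie in distinct rows. For each batch, do the following.

- Reshape the rope to visit $N$, using (P) in the sub-box just described and Lemma 10. The old and new ropes share the block of $o$. By (3), the new rope holds $S$ both before and after the batch is removed.
- Harvest the batch by Lemma 11. Each rod runs along the row of its root, in the direction with more room. It fits, because $\beta r_j/(12\tau)+1\le z_1/2$ follows from $r_j\le2kz_1$ and $\tau\ge10dk$.

The rods add only $O(r_j)$ to the rope's distance from $o$, so invariant 3 holds again.

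Stage 0 takes $O(D)$ rounds, and stage $j\ge1$ takes $O(r_j)$ rounds. The total is $O(D)$. After stage $J$, the set $S$ is empty.

### Step 4: the final box

In a dense instance we reach $M\ge|\mathcal B|$, at the latest when $S$ is empty. Also $M\le c_0|\mathcal B|$. Reshape the rope along a Hamiltonian path of $\mathcal Z=\mathcal B$, repeating each block between 1 and $c_0$ times. All blocks of $\mathcal Z$ are then active.

Otherwise $S$ is now empty. Fix a sub-box $\mathcal Z\subseteq\mathcal B$, depending only on $\mathcal B$ and $n$, with
$$n/(24\tau)\le|\mathcal Z|\le n/(12\tau).$$
One exists because shortening a side by one block at most halves the volume. Then $|\mathcal Z|\le M\le4|\mathcal Z|$. Reshape the rope to fill a translate of $\mathcal Z$ in $\mathcal B$ that meets the rope. Then translate all beads together to $\mathcal Z$, one block per round.

We have used $O(D)$ rounds, hence $O(D)$ steps by Lemma 9. All operations take place within constant distance of $\mathcal B$, and therefore of $\Pi$. The construction needs only spanning trees, bipartite matchings, mesh routing, a search for $o$, and move sequences of constant length, so it runs in polynomial time. ∎

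## References

1. H. A. Akitaya, S. P. Fekete, P. Kramer, S. Molaei, C. Rieck, F. Stock, T. Wallner. Sliding squares in parallel. ESA 2025; arXiv:2412.05523.
2. H. A. Akitaya, J. Dorfer, P. Kramer, C. Rieck, G. Shahrouzi, F. Stock. Sliding cubes in parallel. ESA 2026; bounds quoted from arXiv:2603.08537.
3. Z. Abel, H. A. Akitaya, S. D. Kominers, M. Korman, F. Stock. A universal in-place reconfiguration algorithm for sliding cube-shaped robots in a quadratic number of moves. SoCG 2024.
4. N. Alon, F. R. K. Chung, R. L. Graham. Routing permutations on graphs via matchings. *SIAM J. Discrete Math.* 7 (1994), 513–530.
5. A. Dumitrescu, J. Pach. Pushing squares around. *Graphs Combin.* 22 (2006), 37–50.
6. L. Few. The shortest path and the shortest road through $n$ points. *Mathematika* 2 (1955), 141–144.
7. F. Hurtado, E. Molina, S. Ramaswami, V. Sacristán. Distributed reconfiguration of 2D lattice-based modular robotic systems. *Auton. Robots* 38 (2015), 383–413.
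8. I. Kostitsyna, T. Ophelders, I. Parada, T. Peters, W. Sonke, B. Speckmann. Optimal in-place compaction of sliding cubes. SWAT 2024.
9. K. Kotay, D. Rus. Algorithms for self-reconfiguring molecule motion planning. IROS 2000.
10. A. Nguyen, L. J. Guibas, M. Yim. Controlled module density helps reconfiguration planning. *New Directions in Algorithmic and Computational Robotics* (2001), 23–36.
11. R. M. Wilson. Graph puzzles, homotopy, and the alternating group. *J. Combin. Theory Ser. B* 16 (1974), 86–96.
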